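# The exact C⁰-relaxation of the contact Poisson bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed contact manifold of dimension at least three, we compute the lower semicontinuous envelope of $\|\{f,g\}\|_\infty$ under uniform convergence. The formula holds for all smooth pairs and requires no control of the derivatives of the approximating functions. It replaces Zhang's sufficient condition for weak $C^0$-rigidity by a necessary and sufficient one. It also determines exactly where the bracket norm is lower semicontinuous.

## 1. Introduction

Let $Y$ be a closed connected manifold of dimension $2n+1\ge3$ with contact form $\alpha$ and Reeb field $R_\alpha$. Define
$$\alpha(X_f)=f,\qquad \iota_{X_f}d\alpha=(R_\alpha f)\alpha-df,\qquad \{f,g\}=X_fg-gR_\alpha f .$$
We write $\varphi_f^t$ for the flow of $X_f$ and $\|\cdot\|$ for the uniform norm. A contactomorphism $\psi$ pulls the contact form under discussion back to $e^{\kappa_\psi}$ times itself. It is *strict* where $\kappa_\psi=0$.

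### Known results

On a closed symplectic manifold, the uniform norm of the Poisson bracket is $C^0$-lower semicontinuous. This is due to Entov–Polterovich [EP] and Buhovsky [B], after Cardin–Viterbo [CV] and Zapolsky [Za]. To my knowledge, the best contact results are Theorems A–C of Zhang [Zh]. Suppose that $(f_j,g_j)\to(f,g)$ uniformly, with all functions smooth.

- **A.** If $\{f_j,g_j\}=0$ for all $j$, then $\{f,g\}=0$.
- **B.** If $\|\{f_j,g_j\}\|\to0$ and $f,g$ have no common zero, then $\{f,g\}=0$.
- **C.** If $\max(\|f_j-f\|,\|g_j-g\|)\,\|R_\alpha g_j\|\to0$, then $\|\{f,g\}\|\le\liminf\|\{f_j,g_j\}\|$.

Zhang also gives an example on $\mathbb T^3$ showing that the extra hypotheses in B and C cannot simply be dropped.

### New results

Write
$$u=f+ig=\rho e^{i\theta},\qquad Z=u^{-1}(0),\qquad \theta:Y\setminus Z\to\mathbb R/2\pi\mathbb Z .$$
A *page* is a connected component of a level set of $\theta$. It need not be a manifold. Let $C(x)$ be the page through $x$, and put $m(x)=\inf_{C(x)}\rho$. Then $m(x)>0$ exactly when $C(x)$ is compact. With $\sup\varnothing=0$, define
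$$\mathcal E(f,g)=\sup_{x\notin Z}\frac{m(x)}{\rho(x)}\,|\{f,g\}(x)|,\qquad \Lambda(f,g)=\sup_{x\notin Z}\frac{|\{f,g\}(x)|}{\rho(x)}\in[0,\infty].$$

**Theorem 1.** *For all $f,g\in C^\infty(Y)$,*
$$\lim_{\varepsilon\to0}\ \inf\big\{\|\{f',g'\}\|:\ f',g'\in C^\infty(Y),\ \|f'-f\|,\|g'-g\|<\varepsilon\big\}=\mathcal E(f,g).$$

**Theorem 2.** *The functional $\Lambda$ is lower semicontinuous under uniform convergence. In particular, if $(f_j,g_j)\to(f,g)$ uniformly and $|\{f_j,g_j\}|\le\varepsilon_j(f_j^2+g_j^2)^{1/2}$ with $\varepsilon_j\to0$, then $\{f,g\}=0$.*

Theorem 2 contains both A and B. Theorem 1 gives the optimal form of B and determines the limit pairs for which the Reeb hypothesis in C can be dropped.

**Corollary 3.**

1. *A pair $(f,g)$ is a uniform limit of pairs with $\|\{f_j,g_j\}\|\to0$ if and only if $\{f,g\}$ vanishes on every compact page. Every ball in every $Y$ supports such a pair with $\{f,g\}\not\equiv0$.*
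2. *The bracket norm is lower semicontinuous at $(f,g)$ if and only if $\mathcal E(f,g)=\|\{f,g\}\|$. This fails on a $C^1$-open, $C^\infty$-dense set of pairs.*
3. *Every pair is a uniform limit of pairs whose brackets are uniformly bounded and tend to zero in $L^p$ for all $p<\infty$.*

In contrast with part 3, the $L^p$-norm of the bracket is lower semicontinuous on symplectic surfaces [SZ].

**Example.** On $\mathbb T^3$ with $\alpha=\cos x\,dz+\sin x\,dy$, let $u=(1+t+\cos x)e^{iz}$, where $t>0$. There are no common zeros, the pages are the tori $z=\mathrm{const}$, and $\{f,g\}=\rho\cdot(1+(1+t)\cos x)$. Hence $\|\{f,g\}\|=(2+t)^2$, whereas $\mathcal E(f,g)=t(2+t)$.

### Method and credit

We use the polar identity [Zh, Lemma 3.1]:
$$\{f,g\}=\rho\,X_\rho\theta\quad\text{on }Y\setminus Z.\tag{1}$$
The lower bounds refine the displacement argument of [B] and [Zh, Lemma 3.2].

The main work is the upper bound in Theorem 1. Since $X_\rho$ is the Reeb field of $\alpha/\rho$, this is a problem about $C^0$-small changes of a contact form. We first reflect most Reeb orbits off finitely many pages. We then move the remaining orbits, for most of their time, to where $\rho$ is nearly minimal on their page.

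These constructions draw on Polterovich's oscillating example [B, Example 1.2.2], Katok's approximation of measure-preserving maps [K], and Reeb plugs as in [ABHS]. The final averaging along a flow is as in [BEP].

Besides the Darboux, Chow–Rashevskii and transversality theorems, we use the following facts.

- **(F1)** For every closed ball $K\subset Y$ there is $e(K)>0$ such that, if the contact flow of $h_t$ maps $K$ off itself, then $\int\|h_t\|\,dt\ge e(K)$ [S, Corollary 15].
- **(F2)** An embedded arc in a contact manifold of dimension at least three can be $C^0$-approximated by embedded isotropic arcs with the same endpoints. This can be done relative to initial and final subarcs near which it is already isotropic [EM, G].
- **(F3)** Let two disjoint closed rectangles in a simply connected domain $\Omega\subset\mathbb R^2$ be translates of each other. Then some compactly supported Hamiltonian diffeomorphism of $\Omega$ interchanges them by translations. This follows from isotopy extension and Moser's argument.

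## 2. Rigidity

Put $C_0=\|R_\alpha u\|$, so that $|R_\alpha\rho|\le C_0$ and $\rho|R_\alpha\theta|\le C_0$. Since $X_\rho\rho=\rho R_\alpha\rho$, the flow $\varphi^t_\rho$ is complete on $Y\setminus Z$. In this section, $u_j=\rho_je^{i\theta_j}$ converges uniformly to $u$.

**Lemma 4.** *For $p\notin Z$ and $t>0$, there are points $p_j\to p$ with $\varphi^t_{\rho_j}(p_j)\to\varphi^t_\rho(p)$.*

*Proof.* Let $K\subset Y\setminus Z$ be a closed ball about $p$. For $\delta>0$, put $h=(\rho^2+\delta^2)^{1/2}$ and $h_j=(\rho_j^2+\delta^2)^{1/2}$. The path $\varphi_h^{-s}\varphi_{h_j}^s$ is generated by
$$e^{-\kappa_{\varphi_h^s}}\,(h_j-h)\circ\varphi_h^s.$$
Since $|R_\alpha h|\le C_0$, this has norm at most $e^{C_0s}\|u_j-u\|$. By (F1), $\varphi_{h_j}^t(K)$ meets $\varphi_h^t(K)$ for all $j\ge j_0$, where $j_0$ does not depend on $\delta$.

Increase $j_0$ so that $\rho_j>0$ on $K$. Letting $\delta\to0$ with $j$ fixed shows that $\varphi_{\rho_j}^t(K)$ meets $\varphi_\rho^t(K)$. Now shrink $K$ to $p$. ∎

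*Proof of Theorem 2.* Suppose $\Lambda(f_j,g_j)\le A$ along a subsequence. By (1),
$$\operatorname{dist}\big(\theta_j(\varphi^t_{\rho_j}p_j),\theta_j(p_j)\big)\le At.$$
Let $j\to\infty$ and then $t\to0$. This gives $|X_\rho\theta(p)|\le A$, so $\Lambda(f,g)\le A$. If $\Lambda(f,g)=0$, the bracket vanishes off $Z$ and on the interior of $Z$, hence everywhere. ∎

*Proof of the lower bound in Theorem 1.* Suppose $\|\{f_j,g_j\}\|\le A$, and let $0<m'<m(p)$. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighbourhoods. Applying this to the level set of $\theta$ through $p$, we find an open $W\supset C(p)$ with $\rho>m'$ on $\overline W$ and $\theta\ne\theta(p)$ on $\partial W$.

For large $j$, we have $|X_{\rho_j}\theta_j|\le A/m'$ on $\overline W$. Take $t$ with $At/m'<\operatorname{dist}(\theta(\partial W),\theta(p))$. For large $j$, the orbit of $p_j$ cannot reach $\partial W$ within time $t$. The preceding argument therefore gives $|X_\rho\theta(p)|\le A/m'$. Letting $m'\to m(p)$ proves $\mathcal E(f,g)\le A$. ∎

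## 3. Two local tools

Let $(S,d\beta)$ be an exact symplectic manifold. The *size* of an isotopy $\psi_t$ generated by a compactly supported Hamiltonian $H_t$ is
$$\int_0^1\|H_t\|\,dt+\sup_{v\in S,\ t\in[0,1]}\Big|\int_0^t\beta\big(\partial_s\psi_s(v)\big)\,ds\Big| .$$
Size is subadditive under concatenation.

**Lemma 5 (lifting).** *Let $\psi_t$ have size less than $\varepsilon$. Let $\zeta:\mathbb R\to[0,1]$ be smooth with $\zeta'$ compactly supported. On $(S\times\mathbb R,dz+\beta)$, let $\Psi$ be the time-one map of the contact Hamiltonian $\zeta(z)H_t$. Then $|\kappa_\Psi|\le\varepsilon\|\zeta'\|$. If $\zeta=1$ on $[z-\varepsilon,z+\varepsilon]$, then*
$$\Psi(v,z)=(\psi_1(v),z+a(v)),\qquad |a|<\varepsilon,\qquad \kappa_\Psi(v,z)=0 .$$

*Proof.* The function $\kappa_\Psi$ is the integral of $\zeta'H_t$ along trajectories. Where $\zeta=1$, the contact vector field is $X_{H_t}+(H_t-\beta(X_{H_t}))\partial_z$. Its flow changes $z$ by less than $\varepsilon$ at all times $t\in[0,1]$. ∎

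Give $\mathbb R^{2n}$ the form $\omega_0=\sum dx_i\wedge dy_i$, and put $\mathbf e=\partial_{y_1}$. A *box* is a product of bounded intervals.

**Lemma 6 (exchange).** *Let $Q$ and $Q'=Q+\ell\mathbf e$ be disjoint closed boxes in an open box $U$, and let $O\supset Q\cup Q'$ be open. Let $J\subset\mathbb R/\mathbb Z$ be a nonempty open arc, and put $G=\{Nx_1\bmod 1\in J\}$. For large $N$ there is a Hamiltonian supported in $U\cap(O\cup G)$ with the following properties.*

1. *Its time-one map is translation by $\ell\mathbf e$ on $Q\setminus G$ and by $-\ell\mathbf e$ on $Q'\setminus G$.*
2. *Its norm is $O(1/N)$. For any primitive $\beta$ of $\omega_0$ near $\overline U$, its isotopy has size at most $\sup_\sigma|\int_\sigma\beta|+O(1/N)$. Here $\sigma$ runs over the segments in $U$ parallel to $\mathbf e$.*

*Proof.* Write $Q=I\times I_1\times Q_0$, with $x_1\in I$ and $y_1\in I_1$. Choose $c$ and a small $\delta$ with $[c-\delta,c+\delta]\subset J$ modulo $1$. Let $T$ be the open $\delta$-neighbourhood of $I_1\cup(I_1+\ell)$. The domain
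$$\Omega=\big((c,c+1)\times T\big)\cup\big((c,c+\delta)\times\operatorname{conv}T\big)$$
is simply connected. By (F3), a Hamiltonian $k_t$ supported in $\Omega$ interchanges $[c+\delta,c+1-\delta]\times I_1$ with its translate. Extend $k_t$ with period $1$ in the first variable, and set
$$H_t=N^{-1}k_t(Nx_1,y_1)\,b(x_2,y_2,\dots,x_n,y_n),$$
keeping only the periods that meet $I$. Here $b$ is a cutoff equal to $1$ near $Q_0$ and supported close to it. For $n=1$, take $b=1$.

The support is as claimed. Near $Q_0$ the last $2n-2$ coordinates are constant, and $(Nx_1,y_1)$ follows the flow of $k_t$. This proves property 1.

Along every trajectory, $\dot y_1=O(1)$ and all other coordinates have derivative $O(1/N)$. Freezing those coordinates changes $\int\beta$ by $O(1/N)$. The frozen path lies on a line parallel to $\mathbf e$, so its integral equals the integral over a segment. This proves property 2. ∎

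## 4. Absorbing a set of small volume

In Sections 4 and 5, $(M,\lambda)$ is a contact manifold of dimension $2n+1\ge3$. Its Reeb field $R$ has a complete flow $\phi^t$, and volume is measured by $\lambda\wedge(d\lambda)^n$. For a Borel set $D$, put
$$\tau(D)=\sup_{x\in M}\operatorname{Leb}\{t\in[0,1]:\phi^tx\in D\}.$$

**Proposition 7.** *There is a constant $C_n$ with the following property. Let $W\subset M$ be open and connected, $E\subset W$ compact, and $V\subset W$ open, with $\operatorname{vol}V>C_n\operatorname{vol}E$. For every $\varepsilon>0$ there is a contactomorphism $\psi$, compactly supported in $W$, such that*
$$|\kappa_\psi|<\varepsilon,\qquad \tau\big(E\setminus\psi^{-1}V\big)<\varepsilon .$$

For compact $A,B\subset W$, write $A\rightsquigarrow B$ if the following holds. For every $\varepsilon>0$ there are a compact $A_0\subset A$ and a contactomorphism $\psi$, compactly supported in $W$, with
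$$|\kappa_\psi|<\varepsilon,\qquad \kappa_\psi=0\text{ near }A_0,\qquad \psi(A_0)\subset B,\qquad \tau(A\setminus A_0)<\varepsilon .$$

This relation is transitive. Given $\psi$ and $A_0$, there is an integer $k$ such that $\psi\phi^t=\phi^t\psi$ on $A_0$ for $|t|\le1/k$. Cutting $[0,1]$ into $k$ pieces gives $\tau(A_0\cap\psi^{-1}D)\le k\tau(D)$ for every $D$. So it suffices to choose the second map with tolerance $\varepsilon/k$.

On $\mathbb R^{2n+1}$, put $\lambda_0=dz-\sum y_idx_i$. For $0<r<1/6$, put
$$\mathcal Q_r=[-r,r]^{2n+1},\qquad \mathcal Q_r'=\mathcal Q_{3r}+\mathbf e .$$

**Lemma 8.** *Suppose a chart in $W$ with $\lambda=\lambda_0$ contains $\operatorname{conv}(\mathcal Q_{3r}\cup\mathcal Q_r')$. If $X\subset W$ is compact and disjoint from $\mathcal Q_r'$, then $X\cup\mathcal Q_r\rightsquigarrow X\cup\mathcal Q_r'$.*

*Proof.* Cut $[-r,r]$ into $k$ equal intervals $I_j$. Let $T$ be the open $k^{-2}$-neighbourhood of their endpoints. Choose cutoffs $\zeta_j$ supported in $\operatorname{int}I_j$ and equal to $1$ near $I_j\setminus T$. Put
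$$r_j=r(1+j/k),\qquad Q_j=[-r_{j-1},r_{j-1}]^{2n},\qquad O_j=(-r_j,r_j)^{2n}.$$
Let $U$ be the convex hull of $(-3r,3r)^{2n}$ and its translate by $\mathbf e$.

Apply Lemma 6 with $Q=Q_j$, $\ell=1$, $O=O_j\cup(O_j+\mathbf e)$ and $J=(\frac{j-1}k,\frac jk)$. Call the resulting Hamiltonian $H^j$ and the exceptional set $G_j$. The sizes are $O(1/N)$, because $\sum y_idx_i$ vanishes on $\mathbf e$. Let $\psi$ be the time-one map of $\sum_j\zeta_jH^j$. The summands have disjoint supports, so Lemma 5 gives $\|\kappa_\psi\|\to0$ as $N\to\infty$.

Consider the open set
$$D=(U\times T)\cup\bigcup_j\big((O_j\setminus Q_j)\cup(U\cap G_j)\big)\times\operatorname{int}I_j .$$
The sets $O_j\setminus Q_j$ are pairwise disjoint, and so are the sets $G_j$. Thus each vertical line meets $D$ in length $O(1/k)$, uniformly in $N$. A Reeb segment of duration $1$ visits $U\times(-3r,3r)$ at most $2+1/(6r)$ times. Hence $\tau(D)=O(1/k)$.

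Put $A_0=(X\cup\mathcal Q_r)\setminus D$. Each point of $A_0$ is of one of two kinds.

- It lies in some $(Q_j\setminus G_j)\times(I_j\setminus T)$. For large $N$, the map $\psi$ is strict near this point and sends it into $\mathcal Q_r'$.
- It lies in $X$ and outside the support of the Hamiltonian. Then $\psi$ is the identity near it.

Choose first $k$ and then $N$ large. ∎

*Proof of Proposition 7.* Use a metric $\lambda^2+d\lambda(\cdot,J\cdot)$, where $J$ is a compatible complex structure on $\xi=\ker\lambda$. Its volume is a dimensional constant times the contact volume. Choose a compact $E'\subset V\setminus E$ with $\operatorname{vol}E'>(C_n-1)\operatorname{vol}E$.

*Step 1: charts.* We claim that there are $c=c(n)$ and $r_0>0$ with the following property. For all $r<r_0$, $p\in E$ and $q\in E'$, some chart $\iota$ as in Lemma 8 satisfies
$$B(p,r/2)\subset\iota(\mathcal Q_r)\subset B(p,cr),\qquad \iota(\mathcal Q_r')\subset B(q,cr).\tag{2}$$

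By (F2), join $p$ to $q$ by an embedded isotropic arc $\gamma:[0,1]\to W$, with unit speed at both ends. Choose a symplectic frame $(u_i,v_i)$ of $\xi$ along $\gamma$ that has $v_1=\dot\gamma$ and is orthonormal at both ends. Take a hypersurface $\Sigma\supset\gamma$ tangent to $\xi$ along $\gamma$.

The relative Darboux theorem gives symplectic coordinates on $\Sigma$ near $\gamma$, with $\gamma(t)=t\mathbf e$, that induce this frame. In them, $\lambda|_\Sigma=-\sum y_idx_i+dk$ for a function $k$ vanishing on $\gamma$. The map $\iota(v,z)=\phi^{z-k(v)}(v)$ satisfies $\iota^*\lambda=\lambda_0$. Along $\gamma$, its differential sends $\partial_{x_i}+y_i\partial_z$, $\partial_{y_i}$, $\partial_z$ to $u_i$, $v_i$, $R$. So $d\iota_0$ is an isometry and $\|d\iota_{\mathbf e}\|<2$.

Contact Hamiltonians independent of $z$ generate strict flows, and these move the points $0$ and $\mathbf e$ independently in all directions. Precomposing $\iota$ with such flows gives a smooth family of charts for all pairs near $(p,q)$. Compactness of $E\times E'$ now proves the claim.

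*Step 2: counting.* As $r\to0$, a maximal $r/2$-separated set $\{p_i\}\subset E$ has at most $Cr^{-2n-1}(\operatorname{vol}E+o(1))$ points. A maximal $3cr$-separated set in $E'$ has at least $C^{-1}r^{-2n-1}\operatorname{vol}E'$ points. Here $C$ depends only on $n$. With $C_n=C^2+1$ and $r$ small, we can therefore assign to the $p_i$ distinct points $q_i$ of the second set.

Take charts $\iota_i$ satisfying (2). The sources $\iota_i(\mathcal Q_r)$ cover $E$. For small $r$, the targets $\iota_i(\mathcal Q_r')$ lie in $V$ and are disjoint from each other and from all sources. Use Lemma 8 to replace the sources by the targets, one at a time. Transitivity gives $\bigcup\iota_i(\mathcal Q_r)\rightsquigarrow\bigcup\iota_i(\mathcal Q_r')$, which proves the proposition. ∎

## 5. Reflecting most Reeb orbits

The *flux* $\nu$ on a hypersurface is the measure $|(d\lambda)^n|$.

**Proposition 9.** *Let $P\subset M$ be a closed connected hypersurface with a closed collar $\mathcal N\cong P\times[-b,b]$, and let $\varepsilon>0$. There are a function $\sigma\in C_c^\infty(\operatorname{int}\mathcal N)$ with $|\sigma|<\varepsilon$ and a set $B\subset\mathcal N\setminus\operatorname{supp}\sigma$ such that:*

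1. *$B$ is a finite union of compact subsets of hypersurfaces, of total flux less than $\varepsilon$;*
2. *every Reeb segment of $e^\sigma\lambda$ in $\mathcal N$ joining its two boundary components meets $B$.*

We first construct the holonomy of the plugs. Put $\beta_{\rm rad}=\frac12\sum(x_idy_i-y_idx_i)$.

**Lemma 10.** *Let $(S^{2n},d\beta)$ be a connected exact symplectic manifold of finite volume for $\nu=|(d\beta)^n|$. Let $Q^\pm\subset S$ be disjoint closed round Darboux balls of equal radius, near which $\beta=\beta_{\rm rad}$. Suppose their centres are joined by an embedded arc $\gamma$ that has $\beta(\dot\gamma)=0$ and meets each ball in a radius. Then for every $\varepsilon>0$ some isotopy of size less than $\varepsilon$ satisfies $\nu(\psi_1(Q^\pm)\triangle Q^\mp)<\varepsilon$.*

*Proof for $n=1$.* Use polar coordinates $(t,\varphi)$, with $t\le t_1$, in both discs. Let $\gamma$ lie at $\varphi=0$, and let $\varphi$ increase towards the same side of $\gamma$ in both discs. Fix a small $\delta>0$. For $\varphi\in[\delta,2\pi-\delta]$, form an arc as follows:

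- go radially inwards from $\partial Q^+$ at angle $\varphi$, to a tiny circle $t=t_0$;
- cross that circle along a chord to a point very close to $\gamma$;
- run parallel to $\gamma$ to the corresponding circle in $Q^-$;
- cross it along a chord, and go radially outwards at angle $\varphi$.

Choose the chords nested and round the corners. The arcs then foliate an embedded strip. The form $\beta$ vanishes along the radii and along $\gamma$. So $\int|\beta|<\delta$ on every arc, provided $t_0$ is small and the parallel pieces are sufficiently $C^1$-close to $\gamma$.

Put $x=\pm t_1^2\varphi/2$. Complete it to Darboux coordinates $(x,y)$ on the strip, with $y$ increasing from $0$ to some $L(x)$ along each arc. On the first radial piece $y=1-t^2/t_1^2$, and on the last $y=L(x)-1+t^2/t_1^2$. For small $t_0$, these pieces contain $\{y\le1-\delta\}$ and $\{y\ge L(x)-1+\delta\}$.

Cover all but length $\delta$ of the range of $x$ by finitely many disjoint short closed intervals $I$. For each, choose $\ell$ with $|L-1-\ell|<\delta$ near $I$. The box $I\times[2\delta,1-2\delta]$ lies in $Q^+$, and its translate by $\ell\mathbf e$ lies in $Q^-$. Apply Lemma 6 to these pairs of boxes, with disjoint supports, small $O$, short $J$ and large $N$. The resulting isotopy has size less than $2\delta$. It interchanges $Q^+$ and $Q^-$ up to measure $O(\delta)$.

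*Proof for $n\ge2$.* Call an invertible measure-preserving map $T$ of $S$ *approximable* if there are isotopies $\psi^j$, with sizes tending to zero, such that $\nu(\psi^j_1A\triangle TA)\to0$ for every measurable $A$. Approximable maps are closed under composition and under limits in this weak topology.

If $F$ is a measure-preserving injection and $A\cap FA=\varnothing$, let $[A,F]$ be the involution equal to $F$ on $A$, to $F^{-1}$ on $FA$, and to the identity elsewhere. Write $p\sim q$ if $p=q$, or if there is a volume-preserving diffeomorphism $F$ between disjoint neighbourhoods of $p$ and $q$ such that $F(p)=q$ and every $[A,F]$ is approximable. This is an equivalence relation, because
$$[A,F'F]=[A,F]\,[FA,F']\,[A,F]$$
when $A$, $FA$ and $F'FA$ are disjoint.

Let $S^*=\{\beta\ne0\}$. At a zero of $\beta$, the matrix $(\partial_i\beta_j)$ has nondegenerate skew part, so its rank is at least $n\ge2$. The zero set thus lies locally in a submanifold of codimension two. Hence $S^*$ is connected and has full measure.

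Near a point of $S^*$, choose $2n-1$ independent first integrals of the Liouville field. Their Hamiltonian fields frame $\ker\beta$. Each first integral is the coordinate $x_1$ of a Darboux chart, and $\beta(\mathbf e)=0$ in that chart. By Lemma 6, $[A,\,\cdot+\ell\mathbf e]$ is approximable for small boxes $A$. By composition and limits, the same holds for measurable subsets of such boxes.

So the local flows of these fields preserve the classes of $\sim$. Since $n\ge2$, we have $d\beta|_{\ker\beta}\neq0$ at every point, and the fields are bracket generating. By Chow–Rashevskii, the classes are open in $S^*$. Hence all points of $S^*$ are equivalent.

Let $A^\pm\subset Q^\pm$ have positive measure, and choose density points $p^\pm\in S^*$ of these sets. Let $F$ witness $p^+\sim p^-$. Then $A=A^+\cap F^{-1}A^-$ has positive measure, and $[A,F]$ is approximable.

Take a maximal family of such involutions with disjoint supports. It is countable. The parts of $Q^+$ and $Q^-$ that it leaves uncovered have equal measure, so both are null by maximality. The product of the family is approximable and interchanges $Q^+$ and $Q^-$. ∎

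*Proof of Proposition 9.* Fix $\delta=\varepsilon/3$.

*Step 1: paired balls.* Let $P_\pm\subset P$ be the open sets where $R$ is positively, respectively negatively, transverse. They are symplectic and carry all the flux. By Stokes' theorem, $\nu(P_+)=\nu(P_-)$. If this number is zero, take $\sigma=0$ and $B=P$.

Otherwise, fix finitely many disjoint compact Darboux boxes in $P_\pm$ carrying nearly all the flux. Subdivide them by fine cubical grids of equal mesh. Pair off positive and negative cubes, and nearly fill paired cubes with the same pattern of round balls. This gives finitely many disjoint closed Darboux balls $Q_i^\pm\subset P_\pm$, with equal radii in each pair, such that
$$\nu\Big(P\setminus\bigcup Q_i^\pm\Big)<\delta.$$
The radii can be arbitrarily small.

In coordinates centred in a ball, $\beta_{\rm rad}-\lambda|_P=dk$, where $k$ is bounded by a fixed constant times the radius. Cut these functions off in disjoint neighbourhoods of the balls, and replace $P$ by $\{\phi^{k(x)}x:x\in P\}$. For small radii this is an isotopy inside $\mathcal N$, and it preserves flux. Now $\lambda|_P=\beta_{\rm rad}$ near every ball. The hypersurface $P$ still separates $\mathcal N$ into a negative side $\mathcal N_-$ and a positive side $\mathcal N_+$.

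*Step 2: tubes.* The complement of the balls in $\operatorname{int}\mathcal N$ is connected. By (F2), join the centres of $Q_i^+$ and $Q_i^-$ by pairwise disjoint embedded isotropic arcs $\gamma_i$. Let them run radially in $P$ to just beyond these two balls, and otherwise avoid all the balls.

Put $\Gamma_i=Q_i^+\cup\gamma_i\cup Q_i^-$. Since $R$ is not tangent to $\gamma_i$, a partition of unity gives a function $z$ near $\Gamma_i$ with $z|_{\Gamma_i}=0$ and $Rz>0$, which defines $P$ near the two balls. Let $S_i$ be a small connected open neighbourhood of $\Gamma_i$ in $\{z=0\}$, chosen so that
$$\sum_i\nu\big(\overline S_i\setminus(Q_i^+\cup Q_i^-)\big)<\delta .$$
For small $\mu>0$, the Reeb flow embeds the tubes $\overline S_i\times[-\mu,\mu]$ disjointly in $\operatorname{int}\mathcal N$. From now on $z$ denotes the flow coordinate, so $\lambda=dz+\lambda|_{S_i}$. Moreover,
$$Q_i^+\times\{\pm\mu\}\subset\mathcal N_\pm,\qquad Q_i^-\times\{\pm\mu\}\subset\mathcal N_\mp.\tag{3}$$

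*Step 3: plugs.* Fix a cutoff $\zeta$ with $\zeta=0$ for $z\le-\mu/2$ and $\zeta=1$ for $z\ge0$. Apply Lemma 10 to $S_i$ with a very small tolerance, and call the time-one map $g_i$. Lift the isotopy to a map $\Psi_i$ by Lemma 5. Then $\kappa_{\Psi_i}$ is compactly supported in $S_i\times[-\mu/2,\mu/2]$ and has norm less than $\varepsilon$. Put $\sigma=\sum_i\kappa_{\Psi_i}$.

In the $i$-th tube, $e^\sigma\lambda=\Psi_i^*(dz+\lambda|_{S_i})$. Its Reeb orbits are the preimages under $\Psi_i$ of vertical lines. So the orbit entering at $(v,-\mu)$ leaves at $(g_i^{-1}v,\mu)$. Let $A_i$ be the open set of points $v\in\operatorname{int}Q_i^\pm$ with $g_i^{-1}v\in\operatorname{int}Q_i^\mp$, for either sign. Define
$$B=\Big(P\setminus\bigcup_iS_i\times(-\mu,\mu)\Big)\cup\bigcup_i(\overline S_i\setminus A_i)\times\{-\mu\}.$$
For small tolerances, $B$ has flux less than $3\delta$.

Consider a Reeb segment in $\mathcal N$ that has its endpoints on $\partial\mathcal N$ and avoids $B$. Outside the open tubes it never meets $P$. By (3), it leaves each tube on the side of $P$ on which it entered. Hence its endpoints lie on the same side of $P$. ∎

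## 6. The upper bound in Theorem 1

**Step 1: removing the zeros.** We may assume $u\not\equiv0$. Let $a>0$ be a small regular value of $\rho$. Choose a smooth $\chi$ with $\chi=0$ on $[0,a]$, with $0<\chi'\le1$ on $(a,\infty)$, and with $\chi'=1$ on $[2a,\infty)$. Put $h=\chi(\rho)$. Then $0\le\rho-h\le2a$, and
$$X_h=\chi'(\rho)X_\rho+\big(\chi(\rho)-\rho\chi'(\rho)\big)R_\alpha,\qquad |\chi(\rho)-\rho\chi'(\rho)|\le2a .$$
Since $m\le\rho$, identity (1) gives
$$m\,|X_h\theta|\le\mathcal E(f,g)+2aC_0.\tag{4}$$

Fix $A>\mathcal E(f,g)+2aC_0$, and put
$$M=\{\rho>a\},\qquad \lambda=\alpha/h,\qquad w=A/h,\qquad w_0=\min_Mw>0 .$$
The Reeb field of $\lambda$ is $R=X_h$. It is smooth on $Y$ and vanishes off $M$. So its flow on $M$ is complete, $R\theta$ is bounded, and $R\theta\to0$ at $\partial M$. We will perturb $\lambda$ and $\theta$ so that $|R\theta|\le w$ holds up to a factor close to $1$.

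**Step 2: slabs.** Fix $0<\eta<1/10$, put $L=\eta/w_0$, and choose $\ell=2\pi/k\le\eta^2$ with $k$ an integer. By Sard's theorem, choose levels $c\in c_0+\ell\mathbb Z$ that are all regular for $\theta$ and for $\theta|_{\partial M}$.

A *slab* is a component $W$ of some $M\cap\theta^{-1}(c,c+\ell)$. Its *core* is
$$W^\circ=W\cap\theta^{-1}[c+\eta\ell,\ c+\ell-\eta\ell].$$
A *wall* is a compact component of some $M\cap\theta^{-1}(c)$. By transversality there are finitely many slabs and walls. Call a slab *bounded* if it is relatively compact in $M$. For each slab, put
$$V_W=\{x\in W:\ w(x)>\textstyle\sup_W|R\theta|\}.$$

If $W$ is bounded, it contains the whole page through each of its points $x$. So $\inf_Wh\le m(x)$, and (4) gives $\inf_Wh\cdot\sup_W|R\theta|<A$. Thus $V_W\neq\varnothing$. Also, $\partial W$ is a union of walls.

If $W$ is unbounded, transversality shows that it contains a half-ball centred on $\partial M$. The volume form is $h^{-n-1}\alpha\wedge(d\alpha)^n$, and $h$ is at most a constant times the distance to $\partial M$. So $W$ has infinite volume. Since $W\setminus V_W$ is relatively compact in $M$, the set $V_W$ also has infinite volume.

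**Step 3: reflection and absorption.** Give the walls disjoint collars $P\times[-b,b]$, with $b<\eta\ell$, on which $\theta-c$ is the second coordinate. Apply Proposition 9 in each collar. We obtain a form $\lambda_1=e^\sigma\lambda$ with $|\sigma|<\eta$, equal to $\lambda$ near all cores, and a set $B$ of arbitrarily small flux.

Let $R_1$ and $\phi_1^t$ be the Reeb field and flow of $\lambda_1$. The compact set
$$F=\bigcup_{|t|\le L}\phi_1^t(B)$$
has $\lambda_1$-volume at most $2L\nu(B)$, by the area formula. Define compact sets
$$E_W=\begin{cases}W^\circ\cap F,&W\text{ bounded},\\ W^\circ\cap\{|R\theta|\ge w_0\},&W\text{ unbounded}.\end{cases}$$
The sets $V_W$ were fixed before $B$. We may therefore take $\nu(B)$ so small that $\operatorname{vol}V_W>C_n\operatorname{vol}E_W$ for every slab.

Apply Proposition 7 in each slab, for the original form $\lambda$, and take the product of the resulting maps. This gives a compactly supported contactomorphism $\psi$ of $M$ that preserves every slab and satisfies $|\kappa_\psi|<\eta$. With $D_W=E_W\setminus\psi^{-1}V_W$, we can also arrange that
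$$\|R\theta\|\,\lceil L\rceil\,\tau(D_W)\le\eta\ell.\tag{5}$$

**Step 4: a speed limit.** We claim that along every $R_1$-segment $\gamma$ with $\int_\gamma w\circ\psi\,dt\le\eta$, the total change $\Delta$ of a real lift of $\theta$ satisfies
$$|\Delta|\le\eta(1+8\eta).\tag{6}$$

Such a segment has duration at most $L$. Assume $\Delta>0$, the other case being symmetric. Consider the levels $c$ for which the lift starts below $c-\ell$ and ends above $c+\ell$. There are at least $\Delta/\ell-3$ of them.

For each such $c$, let $t_2$ be the first time the lift equals $c+\ell-\eta\ell$. Let $t_1<t_2$ be the last earlier time it equals $c+\eta\ell$. Then $\gamma|_{[t_1,t_2]}$ lies in one core $W^\circ$, so it is also an $R$-segment. The intervals $[t_1,t_2]$ for different $c$ are disjoint.

Suppose $W$ is bounded. Let $W'$ be the union of $W$ and the open collars of its lower walls. The lift starts below $c-\ell$ and stays below $c+\ell$ until $t_2$. So the last entry of $\gamma$ into $W'$ before $t_1$ is through the lower boundary of one of these collars. To reach the core, $\gamma$ must cross that collar, and hence it meets $B$. Thus $\gamma\subset F$, and $\gamma([t_1,t_2])\subset E_W$.

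Suppose $W$ is unbounded. Then $|R\theta|<w_0\le w\circ\psi$ on $W^\circ\setminus E_W$.

In both cases, $|R\theta|<w\circ\psi$ on $E_W\setminus D_W$, by the definition of $V_W$. Therefore $|R\theta|\le w\circ\psi$ at every point of $\gamma([t_1,t_2])$ outside $D_W$. By (5),
$$(1-2\eta)\ell\le\int_{t_1}^{t_2}|R\theta|\,dt\le\int_{t_1}^{t_2}w\circ\psi\,dt+\eta\ell .$$
Summing over $c$ gives $(1-3\eta)(\Delta-3\ell)\le\eta$. Since $\ell\le\eta^2$ and $\eta<1/10$, this proves (6).

**Step 5: averaging.** The field $\Xi=R_1/(w\circ\psi)$ equals $hX_h/A$ near $\partial M$, so it extends smoothly by zero to $Y$. Let $\Phi^s$ be its flow. On $Y\setminus Z$, put
$$\Delta_s=\int_0^s(\Xi\theta)\circ\Phi^{s'}ds',\qquad \theta_1=\theta+\frac1\eta\int_0^\eta\Delta_s\,ds .$$
By (6), $|\Delta_s|\le\eta(1+8\eta)$ for $0\le s\le\eta$. Since $\Xi\Delta_s=(\Xi\theta)\circ\Phi^s-\Xi\theta$, we have $\Xi\theta_1=\Delta_\eta/\eta$. Hence
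$$\operatorname{dist}(\theta_1,\theta)\le2\eta,\qquad |R_1\theta_1|\le(1+8\eta)\,w\circ\psi\quad\text{on }M.$$

Write $(\psi^{-1})^*\lambda_1=\alpha/h'$. Then $h'=h$ near $\partial M$ and $e^{-2\eta}h\le h'\le e^{2\eta}h$. In particular, $h'$ extends smoothly by zero to $Y$. Extend $\psi$ by the identity, and put
$$\theta'=\theta_1\circ\psi^{-1},\qquad f'+ig'=h'e^{i\theta'}.$$
This pair is smooth on $Y$, since $h'$ vanishes near $Z$. Because $\psi$ preserves the slabs, $\operatorname{dist}(\theta',\theta)\le2\eta+\ell$. Thus
$$\|f'+ig'-u\|\le2a+O(\eta)\|u\|.$$

On $M$ we have $X_{h'}=\psi_*R_1$, so (1) gives
$$|\{f',g'\}|=h'\,|X_{h'}\theta'|\le(1+8\eta)\,h'w\le e^{2\eta}(1+8\eta)A .$$
Off $M$, the pair vanishes together with its first derivatives, and so does its bracket. We can take $a$, $\eta$ and $A-\mathcal E(f,g)$ arbitrarily small. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 3

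**Part 1.** The criterion says exactly that $\mathcal E(f,g)=0$. For the example, work in a Darboux chart and take $u=\chi e^{iz}$, where $\chi\ge0$ is smooth and positive precisely on a small round open ball. Every page is an open disc, so $\mathcal E(f,g)=0$. At a maximum of $\chi$ we have $X_\chi=\chi\partial_z$, so $\{f,g\}=\chi^2\ne0$ there.

**Part 2.** The criterion is Theorem 1. Consider the pairs for which $\{f,g\}\not\equiv0$ and $u$ is a submersion at every maximum point of $|\{f,g\}|$. They form a $C^1$-open set.

Near these maximum points, short radial segments in $\mathbb C$ lift through $u$. Hence $m\le\max(\rho-\delta,0)$ there, for some $\delta>0$, and $m/\rho$ is bounded away from $1$. Elsewhere $|\{f,g\}|$ is bounded away from its maximum. So $\mathcal E(f,g)<\|\{f,g\}\|$.

For density, note that the second-order part of $d\{f,g\}$ in local coordinates is
$$\operatorname{Hess}g\,(X_f,\cdot)-\operatorname{Hess}f\,(X_g,\cdot).$$
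Where $\{f,g\}\neq0$, one of $X_f,X_g$ is nonzero, so this expression is surjective as a function of the Hessians. The conditions
$$\{f,g\}\ne0,\qquad d\{f,g\}=0,\qquad \operatorname{rank}du\le1$$
therefore define a finite union of submanifolds of the 2-jet space, of codimension at least $(2n+1)+2n>\dim Y$. By jet transversality, generic pairs avoid it. Generic pairs also satisfy $\{f,g\}\not\equiv0$.

**Part 3.** For a smooth $v>0$, the bracket of $vf$ and $vg$ with respect to $v\alpha$ is $v\{f,g\}$. Theorem 1 for the form $v\alpha$ thus gives
$$\liminf_{(f',g')\to(f,g)}\|v\{f',g'\}\|=\sup_{x\notin Z}\ \Big(\inf_{C(x)}v\rho\Big)\frac{|\{f,g\}(x)|}{\rho(x)}.\tag{7}$$

Fix $K\ge1$, and let $X=\{|\{f,g\}|\ge1/K\}$. The bracket is a skew bilinear form in 1-jets, so $u$ is a submersion along $X\cap Z$. Hence $m=0$ on $O\setminus Z$, for some open $O\supset X\cap Z$.

On the compact set $X\setminus O$ we have $\rho>0$ and, by (1), $d\theta\ne0$. The pages through this set therefore have diameters bounded below. Let $\Sigma$ be the codimension-one skeleton of a sufficiently fine triangulation. For each $x\in X\setminus O$, the page $C(x)$ meets $\Sigma$ at a point where $\rho\le2\rho(x)$.

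Choose a smooth $v:Y\to[1,K]$ equal to $1$ on $\Sigma$ and to $K$ outside a set of measure $1/K$. The term on the right of (7) is at most $1$ for $x\notin X$, is zero for $x\in O$, and is at most $2\|\{f,g\}\|$ otherwise. So there are pairs arbitrarily close to $(f,g)$ with
$$|\{f',g'\}|\le\frac{2+2\|\{f,g\}\|}{v}.$$
Letting $K\to\infty$ proves the claim. ∎
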